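# The classification of ℝ-invariant solutions to the Kapustin–Witten equations on (0,∞)×ℝ²×ℝ with a pole at the boundary

Claude

*Autonomous unpublished manuscript*

ABSTRACT: The ℝ-invariant SU(2) Kapustin–Witten solutions on (0,∞)×ℝ²×ℝ are classified under an upper bound and a pointwise lower bound on the Higgs field, with no hypothesis on the curvature and no prescribed asymptotics. They correspond bijectively to triples made of a monic polynomial, a rational function that vanishes at infinity, and an arbitrary bounded measurable function on ℝ². The last entry vanishes exactly when the boundary pole is a Nahm pole.

## 1. Introduction

The main theorem of this paper lists all ℝ-invariant solutions to the Kapustin–Witten equations on (0,∞)×ℝ²×ℝ that obey two bounds on the Higgs field. It covers every solution considered in the two main theorems of Taubes [T1], it needs neither the algebraic hypothesis of the first nor the curvature hypothesis of the second, and its conclusion is a bijection with explicit data.

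The motivation is Witten's proposal [W] to obtain the Jones polynomial by counting solutions that are singular along a boundary containing a knot (see also [GW] and [MW]). A compactness theory for that count must identify the limits of solutions under rescaling. Such a limit inherits scale invariant bounds, but it need not inherit an asymptotic expansion. This is why [T1] works with bounds alone, and why the classifications of He–Mazzeo [HM] and Dimakis [Di], which prescribe the asymptotics, do not settle the question.

### a) The equations

Let $X=(0,\infty)\times\mathbb C$, with coordinates $t$ and $z=x_1+ix_2$. An ℝ-invariant pair $(A,\mathfrak a)$, with no $dt$ component in $\mathfrak a$, amounts to an SU(2) connection $A$ on a rank two bundle over $X$ and three sections $\mathfrak a_1,\mathfrak a_2,\mathfrak a_3$ of the adjoint bundle. Write the curvature as $F_A=E_1\,dt\wedge dx_1+E_2\,dt\wedge dx_2+B\,dx_1\wedge dx_2$. Set $\varphi=\mathfrak a_1-i\mathfrak a_2$ and $\varphi^*=\mathfrak a_1+i\mathfrak a_2$. The equations are

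$$\begin{gathered}\nabla_t\varphi=i[\mathfrak a_3,\varphi],\qquad(\nabla_1+i\nabla_2)\varphi=0,\qquad E_1=\nabla_2\mathfrak a_3,\qquad E_2=-\nabla_1\mathfrak a_3,\\ \nabla_t\mathfrak a_3=B+\tfrac i2[\varphi,\varphi^*].\end{gathered}\tag{1.1}$$

Translations of $z$ act on solutions, and so do the rescalings $(t,z)\mapsto(\lambda t,\lambda z)$, with $\mathfrak a$ pulled back as a 1-form.

Three families of solutions appear in [T1].

- Witten's *model solutions* are labeled by an integer $m\ge0$. The case $m=0$ is the Nahm pole, for which $t|\varphi|=1/\sqrt2$.
- The *imposters* are translation invariant solutions with non-zero curvature, labeled by a complex number $w$ with $0<|w|\le1$.
- The *instantons* approach the model solution $m+2p$ as $t\to0$ and the model solution $m$ as $t\to\infty$. Taubes constructed a $\mathbb C^{p-1}\times\mathbb C^*$ family of them in [T2].

### b) Asymptotic constraints

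The hypotheses in [T1] are the following two sets.

CONSTRAINT SET 1:
- $t|\mathfrak a|$ *is bounded.*
- $t|\mathfrak a_3|$ *has a positive lower bound where $t$ is less than some $t_0>0$.*
- $\varphi\not\equiv0$ *and* $\operatorname{tr}(\mathfrak a_3\varphi)\equiv0$.

CONSTRAINT SET 2:
- $t|\mathfrak a|$ *is bounded.*
- *For some $t_0,r_0>0$, $t|\mathfrak a|$ has a positive lower bound where $t<t_0$ and $|z|\ge r_0t$.*
- $\rho\int_{|z|>\rho}|F_A|^2$ *is bounded independently of $\rho>0$.*

Taubes shows that a solution obeying the first set is determined, imposters aside, by the zeros of $\varphi$ and their multiplicities, provided that there are finitely many. He shows that a solution obeying the second set is a model solution or has the asymptotics of an instanton.

The hypotheses here are as follows. Theorems 2 and 3 show that they are implied by each of the preceding sets.

CONSTRAINT SET 0:
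- $\min(t,1)|\mathfrak a|$ *is bounded, and* $\sup_z|\mathfrak a|(t,z)\to0$ *as* $t\to\infty$.
- *There are $\varepsilon>0$ and a finite set $S\subset\mathbb C$ such that $\liminf_{t\to0}t|\varphi|(t,z)\ge\varepsilon$ for each $z\notin S$.*

The lower limit is taken separately on each vertical line. No uniformity in $z$ is assumed of the approach to it.

### c) The classification

Let $D=\partial_1+i\partial_2$. Section 2a shows that a solution obeying CONSTRAINT SET 0 has unimodular frames in which

$$\nabla_1+i\nabla_2=D,\qquad\nabla_t-i\mathfrak a_3=\partial_t,\qquad\varphi=\begin{pmatrix}0&P(z)\\0&0\end{pmatrix},$$

with $P$ holomorphic. These are called *adapted frames*. Define a function $Q$ on $X$ by requiring the vector $(Q,1)$ to be orthogonal to $(1,0)$. A *triple* $(P,f,\mu)$ consists of a monic polynomial $P$, a rational function $f$ with $f(\infty)=0$, and an element $\mu\in L^\infty(\mathbb C)$.

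**Theorem 1**: *Suppose that a solution to (1.1) obeys* CONSTRAINT SET 0. *It has an adapted frame in which $P$ is a monic polynomial, and in such a frame*

$$\lim_{t\to0}Q(t,z)=f(z)+g(z)\qquad(z\notin S).$$

*Here $f$ is rational with $f(\infty)=0$, and $g$ is continuous on $\mathbb C$ with $Dg=\mu P$ for some $\mu\in L^\infty(\mathbb C)$. The assignment of $(P,f,\mu)$ is a bijection from the gauge equivalence classes of these solutions onto the set of all triples. Each such solution has $t|\mathfrak a|$ bounded on all of $X$, and $t|\varphi|$ bounded away from zero where $t\le\operatorname{dist}(z,S)$.*

The model solutions have the triples $(z^m,0,0)$. The imposters with $|w|<1$ have the triples $(1,0,\mu)$ with $\mu$ a non-zero constant. The next theorem describes the role of the curvature.

**Theorem 2**: *Suppose that a solution to (1.1) obeys the first bullet of* CONSTRAINT SET 0.

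- *It also obeys the second bullet if there is $\varepsilon>0$ such that, for all but finitely many $z$,*
$$\liminf_{t\to0}t|\mathfrak a|\ \ge\ \varepsilon+\limsup_{t\to0}t^2|B|.$$
- *The following are equivalent:*
  - *(i) For all but finitely many $z$, $\liminf_{t\to0}t|\mathfrak a|>0$ and $\lim_{t\to0}t^2|B|=0$.*
  - *(ii) For all but finitely many $z$, $\lim_{t\to0}t|\varphi|=1/\sqrt2$.*
  - *(iii) The solution obeys* CONSTRAINT SET 0 *and has $\mu=0$.*
- *It obeys* CONSTRAINT SET 2 *if and only if it obeys* CONSTRAINT SET 0 *and its triple is $(z^m,0,0)$ or $(z^m,\sum_{j=1}^pa_jz^{-j},0)$ with $p\ge1$ and $a_p\ne0$. In the latter case its rescalings converge, modulo gauge and on compact sets, to the model solution $m+2p$ as $\lambda\to0$ and to the model solution $m$ as $\lambda\to\infty$.*

Thus the set of all instantons with given limits is parametrized bijectively by $\mathbb C^{p-1}\times\mathbb C^*$.

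**Theorem 3**: *A solution to (1.1) that obeys* CONSTRAINT SET 1 *obeys* CONSTRAINT SET 0. *Its triple is $(P,0,0)$ for some $P$, or $(1,0,\mu)$ with $\mu$ constant. In particular, $\varphi$ has only finitely many zeros on each slice $\{t\}\times\mathbb C$.*

One might hope that deleting the curvature bullet from CONSTRAINT SET 2 adds only the imposters. This fails even for scale invariant solutions.

**Corollary 4**: *The solutions in Theorem 1 that are fixed, up to gauge, by all rescalings are those with triple $(z^m,0,\mu)$, where $\mu$ is any bounded measurable function of $\arg z$. All of them obey the first two bullets of* CONSTRAINT SET 2.

With regard to earlier work: Gaiotto and Witten [GW] predicted that Nahm pole solutions with nilpotent $\varphi$ are classified by polynomial data. He and Mazzeo [HM] treated the data $(P,0,0)$. The closest result to Theorem 1 is that of Dimakis [Di], who gives a bijection with the data $(P,f,0)$. His solutions are required to agree with a model solution, up to an error smaller by a positive power, at every boundary point, and to be asymptotic to a model solution at infinity. So the existence of the solutions with $\mu=0$ is known. What is new here is the parameter $\mu$, and the fact that the list is complete under bounds alone.

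With regard to the hypotheses: Section 2a has explicit solutions showing that neither the decay at large $t$ nor the lower bound can be dropped. (See Sun [Su] for solutions without that decay.) The imposter with $|w|=1$ has $\varphi\equiv0$ and $t|\mathfrak a|=t^2|B|=\frac12$. It shows that $\varphi$ cannot be replaced by $\mathfrak a$ in CONSTRAINT SET 0, and that $\varepsilon$ cannot be zero in the first bullet of Theorem 2. Solutions like this one, which obey the first two bullets of CONSTRAINT SET 2 but not CONSTRAINT SET 0, are not classified here.

### d) The rest of this paper

Theorem 1 and Corollary 4 are proved in Section 5, using Sections 2–4.

2. Some preliminary observations.
3. A solution for each triple.
4. The boundary value of $Q$.
5. Proof of Theorem 1.
6. Proof of Theorem 2.
7. Proof of Theorem 3.

### e) Conventions

The norm on matrices is $|\eta|^2=\frac12\operatorname{tr}(\eta\eta^\dagger)$. Set $c=\sqrt2|\varphi|$ and $\bar D=\partial_1-i\partial_2$. The Euclidean Laplacians on $X$ and on $\mathbb C$ are $\Delta=\partial_t^2+\Delta_z$ and $\Delta_z=D\bar D$. A disk in $\mathbb C$ is written $\mathbb D(z,\rho)$. For a point $\mathrm p=(t,z)$, the ball in $X$ with center $\mathrm p$ and radius $t/2$ is $\mathfrak B_{\mathrm p}$. The letter $C$ denotes a constant that can increase from line to line.

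## 2. Some preliminary observations

This section rewrites (1.1) as an equation for a Hermitian metric and collects the inequalities that are used later.

### a) The equation for the metric

The reformulation that follows is that of [GW] and [HM]. The first line of (1.1) says that $\nabla_1+i\nabla_2$, $\nabla_t-i\mathfrak a_3$ and $\varphi$ commute. Choose a unimodular holomorphic frame $(e_1,e_2)$ on the slice $t=1$ and extend it by parallel transport for $\nabla_t-i\mathfrak a_3$. In this frame the two operators are $D$ and $\partial_t$, and $\varphi$ is a holomorphic matrix function of $z$ alone. The fiber metric is a positive matrix $H$ with $\det H=1$, and

$$2i\mathfrak a_3=H^{-1}\partial_tH,\qquad\nabla_1-i\nabla_2=H^{-1}\circ\bar D\circ H,\qquad-2iB=D(H^{-1}\bar DH).\tag{2.1}$$

With $\varphi^\dagger$ the adjoint for $H$, the last equation in (1.1) becomes

$$\Omega(H):=\partial_t(H^{-1}\partial_tH)+D(H^{-1}\bar DH)-[\varphi,\varphi^\dagger]=0.\tag{2.2}$$

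Conversely, a pair $(H,\varphi)$ obeying (2.2) determines a solution up to gauge. The endomorphism $\Omega(H)$ is traceless and self-adjoint for any $H$.

Since $\det\varphi$ is independent of $t$, the first bullet of any of the constraint sets forces $\det\varphi=0$. *From now on $\varphi$ is nilpotent.* Then $c$ is its operator norm. If $\varphi\not\equiv0$, its kernel extends across its zeros to a holomorphic line subbundle over $\mathbb C$. Taking $e_1$ to span this subbundle gives an adapted frame. Write

$$|\xi|^2=e^v|\xi_1-Q\xi_2|^2+e^{-v}|\xi_2|^2,\qquad y=e^{-v}.$$

Then $|e_1|^2=e^v$ and $c=|P|e^v$. Any other adapted frame is obtained by composing changes of two kinds:

$$(P,v,Q)\mapsto(P,v,Q+h),\qquad(P,v,Q)\mapsto(P/\ell^2,\ v+\log|\ell|^2,\ Q/\ell^2),\tag{2.3}$$

with $h$ and $\ell$ holomorphic and $\ell$ nowhere zero.

To compute $\Omega$, write $H=k^\dagger k$ with $k=\left(\begin{smallmatrix}e^{v/2}&-e^{v/2}Q\\0&e^{-v/2}\end{smallmatrix}\right)$. Conjugation by $k$ passes to an orthonormal frame. For $Y=\partial_t$ or $Y=D$, set

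$$a_Y=(Yk)k^{-1}=\begin{pmatrix}\frac12Yv&-e^vYQ\\0&-\frac12Yv\end{pmatrix},\qquad b_Y=kH^{-1}(\bar YH)k^{-1}=\begin{pmatrix}\bar Yv&-e^v\bar YQ\\-e^v\overline{YQ}&-\bar Yv\end{pmatrix}.$$

Then $kY(H^{-1}\bar YH)k^{-1}=Yb_Y-[a_Y,b_Y]$. The first column of this matrix has the entries $Y\bar Yv-e^{2v}|YQ|^2$ and $-e^{-v}Y(e^{2v}\overline{YQ})$. Hence $k\Omega k^{-1}=\left(\begin{smallmatrix}\omega_1&-\omega_2\\-\bar\omega_2&-\omega_1\end{smallmatrix}\right)$, where

$$\begin{aligned}\omega_1&=\Delta v-e^{2v}\big(|P|^2+|\partial_tQ|^2+|DQ|^2\big),\\ \omega_2&=e^{-v}\big(\partial_t(e^{2v}\partial_tQ)+\bar D(e^{2v}DQ)\big).\end{aligned}\tag{2.4}$$

The system $\omega_1=\omega_2=0$ appears in [T2] and [Su]. The same computation gives

$$4|\mathfrak a_3|^2=(\partial_tv)^2+e^{2v}|\partial_tQ|^2,\qquad\Delta_zv\ge-2|B|,\qquad c^4|DQ/P|^2=\big|\det\big((\nabla_1-i\nabla_2)\varphi\big)\big|.\tag{2.5}$$

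For the last identity, note that $(\nabla_1-i\nabla_2)\varphi$ is upper triangular, with the same diagonal as $[b_D,k\varphi k^{-1}]$.

Here are the explicit solutions mentioned in Section 1, with $r=(t^2+|z|^2)^{1/2}$.

- The model solution has $P=z^m$, $Q=0$ and $y=\frac{(r+t)^{m+1}-(r-t)^{m+1}}{2(m+1)}$.
- The imposter with $|w|^2=|\mu|^2/(1+|\mu|^2)$ has $P=1$, $Q=\mu\bar z/2$ and $y=t(1+|\mu|^2)^{1/2}$. The one with $|w|=1$ has $P=0$, $Q=\bar z/2$ and $y=t$.
- With $P=1$ and $Q=0$, both $y=\sinh t$ and $y=t+1$ are solutions. They have the same $P$ and $Q$ as the Nahm pole. The first violates only the decay at large $t$, and the second only the lower bound.

### b) Elliptic regularity

The following interior estimates are taken from [T1, Proposition 2.1 and Lemmas 2.2, 2.3]. Suppose that a solution obeys $|\mathfrak a|\le N/t$ on $\mathfrak B_{\mathrm p}$. Then on the concentric ball of half the radius,

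$$t^{j+2}\big(|\nabla_A^jF_A|+|\nabla_A^{j+1}\mathfrak a|\big)\le C(N,j)\qquad(j\ge0).\tag{2.6}$$

There are also local gauges in which the connection form and its derivatives obey the corresponding scale invariant bounds. Consequently, a sequence of solutions with $|\mathfrak a|\le N/t$ on domains that exhaust $X$ has a subsequence that converges smoothly, modulo gauge, on compact sets.

If $H$ is also bounded on $\mathfrak B_{\mathrm p}$, then $t^j\nabla^jH$ is bounded on a smaller concentric ball. Indeed, in the gauges just mentioned, $e_1$ and $e_2$ are bounded solutions of the overdetermined elliptic system $(\nabla_1+i\nabla_2)\xi=(\nabla_t-i\mathfrak a_3)\xi=0$, whose coefficients are bounded with all derivatives.

### c) Differential inequalities

For two metrics $H,H'$ of determinant 1, let $d=\max_\xi\log(|\xi|'^2/|\xi|^2)$. This is the distance in hyperbolic 3-space, and it is smooth where it is positive. One has

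$$2\cosh d=\operatorname{tr}(H^{-1}H')=\frac{y^2+y'^2+|Q-Q'|^2}{yy'}.\tag{2.7}$$

By (2.5), the path $t\mapsto H(t,z)$ has speed $2|\mathfrak a_3|$. Therefore

$$|\partial_t\log c|\le2|\mathfrak a_3|,\qquad|\partial_td|\le2|\mathfrak a_3|+2|\mathfrak a_3'|.\tag{2.8}$$

The next lemma sharpens, for nilpotent $\varphi$, inequalities of the kind used by Donaldson [Do] and Simpson [Si]. Write $\Omega(\xi)=\langle\xi,\Omega(H)\xi\rangle/|\xi|^2$, and define $\Omega'(\xi)$ and $c'$ likewise from $H'$.

**Lemma 2.1**: *Fix a nilpotent holomorphic $\varphi$.*

- *If $\Omega(H)=0$ and $\xi(z)$ is holomorphic and nowhere zero, then $\Delta|\xi|^2\ge(4|\mathfrak a_3|^2-c^2)|\xi|^2$ and $\Delta\log|\xi|^2\ge-c^2$.*
- *Let $H,H'$ be any two metrics. At a point where $d>0$, let $\xi$ attain the maximum that defines $d$. Then at this point*
$$\Delta d\ge\Omega'(\xi)-\Omega(\xi)+2cc'\tanh(d/2).$$

*Proof of Lemma 2.1*: Add a variable $x_3$ on which the metrics do not depend. Put $D_1=\partial_t+i\partial_{x_3}$ and $D_2=D$. Let $\xi$ be holomorphic in $(t+ix_3,z)$ and set $\xi_{(j)}=H^{-1}\bar D_j(H\xi)$. Then $\bar D_j|\xi|^2=\langle\xi,\xi_{(j)}\rangle$. Applying $D_j$ and summing gives

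$$\Delta|\xi|^2=\sum_j|\xi_{(j)}|^2+\big(\Omega(\xi)+\nu(\xi)\big)|\xi|^2,\qquad\nu(\xi)=\frac{|\varphi^\dagger\xi|^2-|\varphi\xi|^2}{|\xi|^2}.$$

By the Cauchy–Schwarz inequality, $\Delta\log|\xi|^2\ge\Omega(\xi)+\nu(\xi)$. Equality holds wherever both $\xi_{(j)}$ vanish.

The first bullet follows because $\nu\ge-c^2$, and because $|\xi_{(1)}|=2|\mathfrak a_3||\xi|$ when $\xi$ depends only on $z$.

For the second bullet, extend the maximizing vector to an affine holomorphic $\xi$ with $\xi_{(1)}=\xi_{(2)}=0$ at the given point. The function $\log(|\xi|'^2/|\xi|^2)$ touches $d$ from below there. Hence $\Delta d\ge\Omega'(\xi)-\Omega(\xi)+\nu'(\xi)-\nu(\xi)$.

Take an $H$-orthonormal eigenbasis of $H^{-1}H'$ that starts with $\xi$, and let $a=|\varphi_{12}|$ and $b=|\varphi_{21}|$ in this basis. Nilpotency gives $c=a+b$ and $c'=ae^d+be^{-d}$. Also $\nu=a^2-b^2$ and $\nu'=a^2e^{2d}-b^2e^{-2d}$. With $J=a^2e^d+b^2e^{-d}$, one has $J\ge2ab$, so

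$$\nu'-\nu=2J\sinh d,\qquad cc'=J+2ab\cosh d\le J(1+\cosh d).$$

Thus $\nu'-\nu\ge2cc'\tanh(d/2)$. ∎

In particular, $d$ is subharmonic for any two solutions with the same $\varphi$. Comparing a solution with its translates in $t$ and passing to the limit shows that $|\mathfrak a_3|$ is subharmonic.

The next lemma is a version of Ahlfors' Schwarz lemma.

**Lemma 2.2**: *If a solution on $X$ has $tc$ bounded, then $tc\le1$. Moreover, $DQ=0$ at any point where $tc=1$.*

*Proof of Lemma 2.2*: Assume $\varphi\not\equiv0$. By (2.4), $\Delta\log c\ge c^2+e^{2v}|DQ|^2$ where $c>0$. The function $\Psi=\log((1+r^2)/t)$ is positive and proper on $X$, and $\Delta\Psi\le7/t^2$. At a maximum of $\log(tc)-\eta\Psi$ with $\eta>0$, one therefore has $t^2c^2\le1+7\eta$. Letting $\eta\to0$ gives $tc\le1$. A point with $tc=1$ is then a maximum of $\log(tc)$, so $0\ge\Delta\log(tc)\ge e^{2v}|DQ|^2$ there. ∎

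**Lemma 2.3**: *Let $1<\gamma<2$ and $\kappa>\gamma(\gamma-1)$. Let $d\ge0$ be bounded and continuous on $(0,1)\times\mathbb D(0,1)$. Suppose that $d$ is smooth and obeys $\Delta d\ge\kappa d/t^2$ where it is positive. Then $d(t,0)\le C(\kappa,\gamma)\,t^\gamma\sup d$.*

*Proof of Lemma 2.3*: For some $t_1=t_1(\kappa,\gamma)<1$, both $u=t^\gamma+|z|^2$ and $u=t^{1-\gamma}$ obey $\Delta u\le\kappa u/t^2$ where $t\le t_1$. The maximum principle on $(0,t_1)\times\mathbb D(0,1)$ gives

$$d\le t_1^{-\gamma}(t^\gamma+|z|^2)\sup d+\eta t^{1-\gamma}$$

for every $\eta>0$. Let $\eta\to0$. ∎

### d) Limits of sequences

**Lemma 2.4**: *Let $(H_n,\varphi_n)$ be solutions on domains that exhaust $X$, with $\varphi_n$ converging locally uniformly. Let $R(z)$ be a non-zero polynomial. Suppose that on each compact set both $|\mathfrak a_n|$ and $|R|^2\operatorname{tr}H_n$ are bounded for large $n$. Then a subsequence of $H_n$ converges smoothly on compact sets to a solution.*

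*Proof of Lemma 2.4*: By Lemma 2.1, the functions $\log|e_j|_{H_n}^2+Ct^2$ are subharmonic on any given relatively compact open set. They are at most $C-2\log|R|$, which is locally integrable. The mean value inequality therefore bounds $H_n$ locally, and $\det H_n=1$ then bounds $H_n^{-1}$. Section 2b bounds the derivatives. ∎

## 3. A solution for each triple

Fix a triple $(P,f,\mu)$ and let $m=\deg P$. Write $f=q/R$ in lowest terms with $R$ monic, taking $R=1$ if $f=0$. Put $W=PR^2$. Choose a continuous function $g$ on $\mathbb C$ with $Dg=\mu P$; one is obtained from local Cauchy transforms and Runge's theorem. Constants in this section depend only on $\|\mu\|_\infty$ and on the degrees of $P$ and $R$.

### a) Two auxiliary functions

Let $T$ be a monic polynomial with roots $z_j$, listed with multiplicity. Define

$$r_j=(t^2+|z-z_j|^2)^{1/2},\qquad\Lambda_T=\prod_j(t+r_j).$$

Each $\log(t+r_j)$ is harmonic on $X$, and so $\log\Lambda_T$ is harmonic. Moreover, $|T|\le\Lambda_T$ and $t|\nabla\log\Lambda_T|\le\deg T$. Where $t\le\min_j|z-z_j|$, one has $\Lambda_T\le3^{\deg T}|T|$.

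Next, fix a smooth radial function $\chi$ that is supported in the unit disk and has integral 1. Set

$$\tilde g(t,z)=\int g(z+t\zeta)\chi(\zeta)\,d^2\zeta.$$

Let $\mathrm p=(t_0,z_0)$. On $\mathbb D(z_0,3t_0)$, write $g$ as a holomorphic function $h_{\mathrm p}$ plus the Cauchy transform of the restriction of $\mu P$ to this disk. That transform is bounded by $Ct_0\Lambda_P(\mathrm p)$. Averaging with $\chi$ fixes holomorphic functions. Hence

$$t^j|\nabla^j(\tilde g-h_{\mathrm p})|\le Ct\Lambda_P\quad\text{on }\mathfrak B_{\mathrm p},\qquad j=0,1,2.\tag{3.1}$$

Since $\partial_t$ and $D$ annihilate $h_{\mathrm p}$, the functions $\partial_t\tilde g$ and $D\tilde g$ are bounded by $C\Lambda_P$, and their gradients by $C\Lambda_P/t$.

### b) The existence statement

Let $s$ denote the vector $(q+R\tilde g,\ R)$. When $g=0$ it is the small section of [GW]. In general it is not holomorphic.

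**Proposition 3.1**: *There is a solution $H$ on $X$, with $\varphi=\left(\begin{smallmatrix}0&P\\0&0\end{smallmatrix}\right)$, such that*

$$t|\mathfrak a|\le C,\qquad|e_1|^2\le\frac C{t\Lambda_P},\qquad|s|^2\le Ct\Lambda_W.\tag{3.2}$$

Since $|s|^2=|R|^2(y+|Q-f-\tilde g|^2/y)$, these bounds imply

$$y+|Q-f-\tilde g|\le\frac{Ct\Lambda_W}{|R|^2},\qquad tc\ge\frac{|W|}{C\Lambda_W}.\tag{3.3}$$

So the solution obeys CONSTRAINT SET 0, and $Q\to f+g$ as $t\to0$ away from the roots of $W$.

*Proof of Proposition 3.1*: The solution is a limit of solutions to Dirichlet problems, as in [NR]. The proof has five parts.

*Part 1*: Let $\mathcal B\subset X$ be a closed ball. Let $Z$ be the matrix with columns $(t\Lambda_P)^{1/2}e_1$ and $(t\Lambda_W)^{-1/2}s$. Then $|\det Z|=|R|/\Lambda_R\le1$. Put $G=Z\bar Z^{\mathsf T}+\eta I$, with $\eta>0$ so small that $\det G\le4$ on $\mathcal B$. The smooth metric $(\det G)^{1/2}G^{-1}$ has determinant 1, and each column of $Z$ has squared norm at most 2 for it. That is,

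$$|e_1|^2\le2/(t\Lambda_P),\qquad|s|^2\le2t\Lambda_W.\tag{3.4}$$

Donaldson [Do, Theorem 1] proves the following. On a holomorphic bundle over a compact Kähler manifold with non-empty boundary, each smooth boundary metric has a unique extension whose curvature has zero contraction with the Kähler form.

Apply this to $\mathcal B\times T^3$, with the flat metric and complex coordinates $(t+ix_3,\ z,\ x_4+ix_5)$. Give the product bundle the holomorphic structure defined by $\partial_t+i\partial_{x_3}$, $D$ and $\partial_{x_4}+i\partial_{x_5}+\varphi$. Use the metric just constructed as boundary data. By uniqueness the extension $H$ is $T^3$-invariant, and its equation is then (2.2). Its determinant is 1 because $\log\det H$ is harmonic and vanishes on the boundary. So $H$ is a solution on $\mathcal B$ that obeys (3.4) on $\partial\mathcal B$.

*Part 2*: This part bounds $|e_1|$. Let $v_+=\log\big(2/(t\prod r_j)\big)$, the product being over the roots of $P$. Then

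$$\Delta v_+=\frac1{t^2}\Big(1-\sum_j\frac{t^2}{r_j^2}\Big)\le\frac1{t^2}\prod_j\Big(1-\frac{t^2}{r_j^2}\Big)\le|P|^2e^{2v_+}.$$

On the other hand, $\Delta v\ge|P|^2e^{2v}$ by (2.4), and $v\le v_+$ on $\partial\mathcal B$. Hence $v\le v_+$ on $\mathcal B$. Since $t+r_j\le2r_j$, this gives

$$|e_1|^2\le2^{m+1}/(t\Lambda_P),\qquad tc\le2.\tag{3.5}$$

*Part 3*: This part bounds $|s|$. Where $R\ne0$, let $H_0$ be the metric with $y_0=Kt\Lambda_P$ and with $f+\tilde g$ in the role of $Q$. Here $K\ge1$ is a constant. Then $\Delta(-\log y_0)=t^{-2}$. By (3.1), every other term in (2.4) is bounded by $C/(Kt^2)$. Fix $K$ so large that, in the orthonormal frame for $H_0$,

$$t^2\Omega(H_0)=\operatorname{diag}(1,-1)+\text{(an error of operator norm at most }\tfrac14).$$

Thus $H_0$ is not an approximate solution, but its error points in a definite direction.

Let $d=d(H_0,H)$, and let $\xi$ maximize $|\xi|_H/|\xi|_{H_0}$. Let $\vartheta$ be the $H_0$-angle between the complex lines spanned by $\xi$ and $e_1$. By (3.5),

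$$e^d\cos^2\vartheta\le|e_1|_H^2/|e_1|_{H_0}^2\le2^{m+1}K.$$

So $\cos^2\vartheta\le\frac14$ wherever $d\ge d_0:=\log(2^{m+3}K)$. At such points Lemma 2.1 gives

$$\Delta d\ge t^{-2}\big(1-2\cos^2\vartheta-\tfrac14\big)>0.\tag{3.6}$$

Let $L=\log(\Lambda_R/|R|)$, which is non-negative and harmonic where $R\neq0$. Evaluating (2.7) in an $H_0$-orthonormal frame gives

$$2e^{-2L}\cosh d=Ke^{-2L}\,t\Lambda_P|e_1|^2+\frac{|s|^2}{Kt\Lambda_W}.\tag{3.7}$$

Thus $d-2L$ is bounded above on $\mathcal B$, and by (3.4) it is at most $\log(2K+2)\le d_0$ on $\partial\mathcal B$. For $\eta>0$, the function $d-(2+\eta)L$ tends to $-\infty$ at the lines where $R=0$. By (3.6) it has no interior maximum greater than $d_0$. Letting $\eta\to0$ gives $d-2L\le d_0$. Now (3.7) gives $|s|^2\le Ct\Lambda_W$ on $\mathcal B$.

*Part 4*: This part bounds $\mathfrak a_3$ at a point $\mathrm p$ with $\mathfrak B_{\mathrm p}\subset\mathcal B$. The two holomorphic vectors

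$$\xi=\big((t\Lambda_P)(\mathrm p)\big)^{1/2}e_1,\qquad\xi'=\big((t\Lambda_W)(\mathrm p)\big)^{-1/2}(q+Rh_{\mathrm p},\ R)$$

have norm at most $C$ on $\mathfrak B_{\mathrm p}$, by (3.1) and Parts 2 and 3. Also $|\xi|^2+|\xi'|^2\ge2|\xi\wedge\xi'|=2\omega$, where $\omega=|R|/\Lambda_R(\mathrm p)$.

Integrate the first inequality of Lemma 2.1 against a cut-off function, using $tc\le2$. This bounds by $C$ the average of $t^2|\mathfrak a_3|^2\omega$ over the concentric ball of half the radius.

Let $n=\max(1,\deg R)$. Each factor $(t+r_j)(\mathrm p)/|z-z_j|$ of $\omega^{-1}$ has bounded average on this ball. By Hölder's inequality, so does $\omega^{-1/n}$. A second use of Hölder's inequality bounds the average of $(t^2|\mathfrak a_3|^2)^{1/(n+1)}$. The function $|\mathfrak a_3|^2$ is smooth and subharmonic, so its value at the center of a ball is bounded by a multiple of its $L^\theta$ mean for any $\theta>0$ [GT, Theorem 9.20]. Therefore $t|\mathfrak a_3|\le C$ at $\mathrm p$.

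*Part 5*: Let $\mathcal B$ run through balls that exhaust $X$. Since $Re_2=s-(q+R\tilde g)e_1$, Parts 2–4 supply the hypotheses of Lemma 2.4. The limit obeys (3.2). ∎

## 4. The boundary value of $Q$

Throughout this section, $(A,\mathfrak a)$ is a solution that obeys CONSTRAINT SET 0. Fix $N\geq1$ so that $|\mathfrak a|\le N/t$ for $t\le2$. The zeros of $P$ lie in $S$, so by (2.3) the frame can be chosen with $P$ a monic polynomial. By (2.5), (2.6) and (2.8), the following hold where $t\le1$ and $P\ne0$, with $C=C(N)$:

$$tc\le C,\quad t|\partial_t\log c|\le2N,\quad t^2|\nabla c|\le C,\quad|\partial_tQ|\le\frac{2N|P|}{tc},\quad\Big|\frac{DQ}P\Big|\le\frac C{(tc)^2}.\tag{4.1}$$

The principal result of the section makes the pointwise lower bound uniform.

**Proposition 4.1**: *There is $\delta=\delta(N,\varepsilon)>0$ such that $tc\ge\delta$ wherever $t\le\min(1,\operatorname{dist}(z,S))$.*

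### a) Regular points

Call $z\notin S$ *regular* if it has a neighborhood $U'$ such that $tc$ has a positive lower bound on $(0,1]\times U'$. Let $U$ be the open set of regular points.

By (4.1), $Q$ converges over $U$ to a continuous function $Q_0$ as $t\to0$, and locally $|Q-Q_0|=O(t)$. The function $DQ/P$ is locally bounded over $U$. Its modulus has upper limit at most $M:=C/\varepsilon^2$ on each vertical line. Pair it with a test function and apply Fatou's lemma to find that

$$DQ_0=\mu P\ \text{ on }U,\qquad|\mu|\le M\ \text{ almost everywhere}.\tag{4.2}$$

If $DQ/P\to0$ on almost every vertical line, the same argument gives $\mu=0$.

**Lemma 4.2**: *Suppose that two solutions obeying* CONSTRAINT SET 0 *are regular over a disk, and that they have the same $P$ and $Q_0$ in adapted frames over that disk. Then their distance $d$ tends to zero as $t\to0$, uniformly on compact subsets of the disk.*

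*Proof of Lemma 4.2*: Locally, $y$ and $y'$ are comparable to $t$ and $|Q-Q'|=O(t)$. So $d$ is locally bounded, by (2.7). Lemma 2.1 then gives $\Delta d\ge\kappa d/t^2$ locally, for some $\kappa>0$. Apply Lemma 2.3 about each point. ∎

**Lemma 4.3**: *There is $\delta=\delta(N,\varepsilon)>0$ with the following property. If $\rho\le1$ and $\mathbb D(z_0,\rho)\subset U$, then $tc(t,z_0)\ge\delta$ for all $t\le\rho$.*

*Proof of Lemma 4.3*: The proof has two steps. Constants depend only on $N$ and $\varepsilon$.

*Step 1*: Translate and rescale so that the disk is $\mathbb D=\mathbb D(0,1)$. Use (2.3) over $\mathbb D$ to make $P=1$; this does not change $\|\mu\|_\infty$. Let $H'$ be the solution that Proposition 3.1 supplies for the triple $(1,0,\mu1_{\mathbb D})$. It obeys $t|\mathfrak a'|\le C$ and $tc'\ge1/C$.

The difference $Q_0-Q_0'$ is holomorphic on $\mathbb D$, so a further change of frame makes it zero. Now $d=d(H,H')$ is subharmonic over $\mathbb D$. It extends continuously by zero to $t=0$, by Lemma 4.2. It also obeys $|\partial_td|\le C/t$ for $t\le1$, by (2.8).

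*Step 2*: These three properties bound $d$. On the half ball $r\le\frac12$, let $\sigma=\frac12-r$ and let $\mathfrak m$ be the maximum of $\sigma d$. Suppose that $\mathfrak m>0$ is attained at $(t_*,z_*)$, where $\sigma=\sigma_*$.

On the half ball of radius $a=\sigma_*/2$ about $(0,z_*)$, one has $d\le2\mathfrak m/\sigma_*$. The harmonic function $(|z-z_*|^2-2t^2+3at)/a^2$ is at least 1 on the round face of this half ball and is non-negative on the flat face. Hence $d(t,z_*)\le12\mathfrak m t/\sigma_*^2$ for $t\le a$.

Take $t'=\min(t_*,\sigma_*/24)$ and integrate $\partial_td$ from $t'$ to $t_*$. This gives

$$\mathfrak m=\sigma_*d(t_*,z_*)\le\tfrac12\mathfrak m+C\sigma_*\log(24/\sigma_*).$$

Thus $\mathfrak m\le C$, and so $d(t,0)\le C$ for $t\le\frac14$. Since $c\ge e^{-d}c'$, the lemma follows for $t\le\frac14$. The second bound in (4.1) extends it to $t\le1$. ∎

### b) Proof of Proposition 4.1

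By Lemma 4.3, it is enough to show that $\Gamma=\mathbb C\setminus(S\cup U)$ is empty. The argument is patterned on the proof of the Looman–Menchoff theorem.

Suppose that $\Gamma$ is not empty. It is locally compact, and it is the union of the relatively closed sets

$$\Gamma_n=\{z\in\Gamma:\ tc(t,z)\ge\varepsilon/2\text{ for all }t\le1/n\}.$$

By Baire's theorem there are $z_0\in\Gamma$ and $\rho\le1$ such that $\mathbb D(z_0,2\rho)$ misses $S$ and meets $\Gamma$ only in points of one $\Gamma_n$. By (4.1), there is $\varepsilon_1>0$ such that $tc\ge\varepsilon_1$ on $(0,1]\times(\Gamma\cap\mathbb D(z_0,2\rho))$.

Let $z\in\mathbb D(z_0,\rho)\setminus\Gamma$ and $\rho'=\operatorname{dist}(z,\Gamma)<\rho$. Then $\mathbb D(z,\rho')\subset U$, and $\rho'$ is attained at a point of $\Gamma\cap\mathbb D(z_0,2\rho)$. There are three ranges of $t\le1$.

- For $t\le\rho'$, Lemma 4.3 gives $tc(t,z)\ge\delta$.
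- For $t\ge L\rho'$, the gradient bound in (4.1) gives $tc(t,z)\ge\varepsilon_1/2$, provided that $L=\max(1,2C/\varepsilon_1)$.
- For $\rho'\le t\le L\rho'$, the second bound in (4.1) gives $tc(t,z)\ge\delta L^{-2N}$.

These bounds do not depend on $z$. So $z_0$ is regular, which is a contradiction. ∎

### c) The triple of a solution

Now (4.2) holds on $\mathbb C\setminus S$ and defines $\mu\in L^\infty(\mathbb C)$. Proposition 4.1 and (4.1) give

$$C^{-1}t|P|\le y\le Ct|P|\quad\text{and}\quad|Q-Q_0|\le Ct|P|\qquad\text{where }t\le\min(1,\operatorname{dist}(z,S)).\tag{4.3}$$

Choose a continuous $g$ on $\mathbb C$ with $Dg=\mu P$. Then $Q_0-g$ is holomorphic off $S$.

For bounded $z$ and $t\le1$, (2.5) gives $y\le Ct^{-2N}$. It then gives $|\partial_tQ|\le Ct^{-2N-1}$, and so $|Q|\le Ct^{-2N}$. Take $t=\operatorname{dist}(z,S)$ and use (4.3) to see that $|Q_0|\le C\operatorname{dist}(z,S)^{-2N}$ near $S$. So $Q_0-g$ is meromorphic on $\mathbb C$. Let $f$ be the sum of its principal parts, and absorb the entire remainder into $g$. Then $Q_0=f+g$.

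This decomposition is unique, because a continuous rational function that vanishes at infinity is zero. By (2.3), a change of frame that keeps $P$ monic has $\ell^2=1$, so it only adds an entire function to $g$. Thus $(P,f,\mu)$ depends only on the gauge equivalence class. The zeros of $P$ and the poles of $f$ all lie in $S$.

## 5. Proof of Theorem 1

Section 4c assigns a triple to each solution, and Proposition 3.1 shows that every triple occurs. It remains to prove injectivity. The last sentence of the theorem then follows from (3.2) and (3.3).

### a) Uniqueness

Let two solutions have the same triple, and let $S=\{z_j\}$ be the union of their exceptional sets. By (2.3), their frames can be chosen so that $Q_0=Q_0'$. Their distance $d$ is subharmonic on $X$, and it has the following properties.

- It tends to zero at each boundary point outside $S$, by Lemma 4.2.
- It is bounded where $t\le\min(1,\operatorname{dist}(z,S))$, by (4.3) and (2.7). By continuity, it is then bounded on the whole slice $t=1$.
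- On the rest of the region $t\le1$, (2.8) gives $d\le C+C\log(1/t)$. There $r_j\le\sqrt2\,t$ for some $j$, so $d\le C+C\sum_j\log^+(1/r_j)$.
- For $t\ge1$, (2.8) and the decay of $\mathfrak a$ give $d\le C+o(t)$, uniformly in $z$.

The function

$$h=t+\sum_j\frac1{r_j}+\log\Big(1+t+\big((1+t)^2+|z|^2\big)^{1/2}\Big)$$

is positive and harmonic on $X$. For each $\eta>0$, the four properties show that $d-\eta h$ has non-positive upper limit at every boundary point and at infinity. Hence $d\le\eta h$. So $d=0$, and the two solutions are gauge equivalent. ∎

### b) Proof of Corollary 4

Rescaling replaces $H$ by $H(\lambda t,\lambda z)$ and $\varphi$ by $\lambda\varphi(\lambda z)$. Let $m=\deg P$, and restore the normalization of $P$ using (2.3) with $\ell^2=\lambda^{m+1}$. The triple becomes

$$\big(\lambda^{-m}P(\lambda z),\ \lambda^{-m-1}f(\lambda z),\ \mu(\lambda z)\big).$$

It is fixed for all $\lambda$ exactly when $P=z^m$, $f=0$ and $\mu$ is homogeneous of degree zero. The first two bullets of CONSTRAINT SET 2 follow from (3.2) and (3.3). ∎

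## 6. Proof of Theorem 2

The solution in this section obeys the first bullet of CONSTRAINT SET 0, and $N$ is as in Section 4.

### a) A lower bound for $|\varphi|$

Fix a point $z$ at which the inequality in the first bullet of Theorem 2 holds, and let $\kappa=\limsup_{t\to0}t^2|B|$ there. Put $L=\max(1,4N/\varepsilon)$. By (2.8), $|\varphi|\le L^{2N}|\varphi|(t,z)$ on the segment $[t,Lt]\times\{z\}$ when $t$ is small. Integrate the bound $|\nabla_t\mathfrak a_3|\le|B|+|\varphi|^2$ over this segment. For small $t$, the result is

$$\kappa+\tfrac34\varepsilon\le t|\mathfrak a|\le t|\varphi|+\tfrac NL+\kappa+\tfrac14\varepsilon+L^{4N+1}(t|\varphi|)^2.$$

So $t|\varphi|$ is eventually greater than a positive number that depends only on $N$ and $\varepsilon$. This proves the first bullet.

### b) The implications (i) ⇒ (ii) ⇒ (iii)

Fix $z$ and a sequence $t_n\to0$. Translate $z$ to the origin and rescale by $t_n$. By Section 2b, a subsequence converges to a solution on $X$ with $t|\mathfrak a|\le N$.

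Suppose that the conditions in (i) hold at $z$. On the axis $z=0$, the limit has $B=0$ and $t|\mathfrak a|$ bounded below. If its $\varphi$ vanished at a point of the axis, then it would vanish on the whole axis. In that case $\mathfrak a_3$ would be parallel along the axis, and hence zero there. This is impossible, so $P(0)\ne0$.

Since $B=0$ on the axis, the equations there reduce to

$$\partial_t^2v=e^{2v}(|P|^2+|\partial_tQ|^2),\qquad\partial_t(e^{2v}\partial_tQ)=0.$$

By (2.5), $e^{2v}\partial_tQ\to0$ as $t\to\infty$, so $\partial_tQ=0$. Then $(\partial_tv)^2-c^2$ is constant, and it too tends to zero. It follows that $c=1/(t+\tau)$ with $\tau\ge0$. The lower bound on $t|\mathfrak a|$ forces $\tau=0$. The sequence $t_n$ was arbitrary, so $tc\to1$ along the original vertical line. Thus (i) implies (ii), with the same exceptional set.

Now suppose that (ii) holds. Then CONSTRAINT SET 0 holds. Every limit as above has $tc=1$ on the axis, and so $DQ=0$ there by Lemma 2.2. By (2.5), $|DQ/P|$ is a continuous gauge invariant expression in $\varphi$ and $\nabla_A\varphi$ where $c\neq0$. So for the original solution it tends to zero on each non-exceptional vertical line. The remark after (4.2) gives $\mu=0$.

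### c) Curvature decay when $\mu=0$

The next lemma and (3.3) show that (iii) implies (i).

**Lemma 6.1**: *Suppose that $\mu=0$ and that $W$ has no root in $\mathbb D(z_0,\rho)$. Then*

$$t^2|F_A|(t,z_0)\le C\min\big(1,(t/\rho)^{31/20}\big),$$

*where $C$ depends only on the degrees of $P$ and $R$.*

*Proof of Lemma 6.1*: By Theorem 1, the solution is that of Proposition 3.1 with $g=0$. Rescale so that $\rho=1$. By (2.6), only small $t$ need be considered.

Over the disk, use (2.3) to make $P=1$ and $Q_0=0$. Let $H'=\operatorname{diag}(1/t,t)$ be the Nahm pole. By (3.2), (3.3) and (2.7), $d=d(H,H')\le C$ on $(0,\frac12)\times\mathbb D(z_0,\frac12)$. Lemmas 2.1 and 2.3 then give $d\le Ct$ on a smaller cylinder.

Since $c'=1/t$ and $c\ge e^{-d}/t$, Lemma 2.1 now gives $\Delta d\ge0.99\,d/t^2$ on a still smaller cylinder of definite size. Because $\frac85\cdot\frac35<0.99$, a second use of Lemma 2.3 gives $d\le Ct^{8/5}$ near $(0,z_0)$.

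Let $\mathrm p=(t,z_0)$, and make a constant change of frame so that $H'(\mathrm p)=I$. On $\mathfrak B_{\mathrm p}$ the two metrics are bounded and differ by at most $Ct^{8/5}$. Their scaled derivatives of every order are bounded near $\mathrm p$, by Section 2b. By interpolation, their first two scaled derivatives at $\mathrm p$ differ by at most $Ct^{31/20}$. By (1.1) and (2.1), the curvature is a smooth function of the metric and these derivatives, and it vanishes for $H'$. ∎

### d) The CONSTRAINT SET 2 solutions

Suppose that CONSTRAINT SET 2 holds and that $z\ne0$. For $t<|z|$, the integral of $|F_A|^2$ over $\mathfrak B_{(t,z)}$ is at most $C/|z|$. Since $|\nabla_AF_A|\le C/t^3$, this gives $(t^2|F_A|)^5\le Ct/|z|$ at $(t,z)$. So the conditions in (i) hold at every $z\ne0$. By Section 6b, CONSTRAINT SET 0 holds with $S=\{0\}$, and $\mu=0$. By Section 4c, $P=z^m$ and $f$ has no pole other than $0$.

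Conversely, suppose that the triple has this form. The first two bullets of CONSTRAINT SET 2 follow from (3.2) and (3.3). Lemma 6.1, applied with $\rho=|z|$, gives $\int_0^\infty|F_A|^2\,dt\le C|z|^{-3}$, because $\frac{31}{20}>\frac32$. The third bullet follows by integrating in $z$.

### e) The limits as $\lambda\to\infty$ and $\lambda\to0$

Let the triple be $(z^m,q/z^p,0)$, with $q(0)\ne0$ and $\deg q<p$. Put $k=m+2p$ and $s=(q,z^p)$. Then (3.2) reads

$$|e_1|^2\le Ct^{-1}(t+r)^{-m},\qquad|s|^2\le Ct(t+r)^k.$$

Both limits are identified by the following observation. Suppose that a solution has $t|\mathfrak a|$ bounded and $P=z^j$, and that $|e_2|^2\le Ct|z|^j$ where $t\le|z|$. Then $y+|Q|\le Ct|P|$ in that region. So its triple is $(z^j,0,0)$, and it is the model solution $j$ by Theorem 1.

In the two cases below, all vectors and norms are evaluated at $(\lambda t,\lambda z)$.

*The case $\lambda\to\infty$*: Use the frame $\xi_1=\lambda^{(m+1)/2}e_1$, $\xi_2=\lambda^{-(m+1)/2}e_2$. In this frame the rescaled solution has $P=z^m$. The vector $\xi_1$ is locally bounded, and

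$$z^p\xi_2=\lambda^{-(k+1)/2}s-\lambda^{-(m+p+1)}q(\lambda z)\,\xi_1.$$

The first term has squared norm at most $Ct(t+r)^k$, and the second tends to zero. So Lemma 2.4 applies, and every limit satisfies the observation with $j=m$.

*The case $\lambda\to0$*: Choose a polynomial vector $s'$ with $s'\wedge s=1$. Then $e_1=z^ps'+us$ for some polynomial $u$, and

$$\varphi s=z^ks'+z^{m+p}us,\qquad\varphi s'=-z^mu\,(z^ps'+us).$$

In the frame $\xi_1=\lambda^{(k+1)/2}s'$, $\xi_2=\lambda^{-(k+1)/2}s$, the rescaled $\varphi$ converges to $\left(\begin{smallmatrix}0&z^k\\0&0\end{smallmatrix}\right)$. Moreover, $|\xi_2|^2\le Ct(t+r)^k$, and $z^p\xi_1=\lambda^{(m+1)/2}(e_1-us)$ is locally bounded. So Lemma 2.4 applies, and every limit satisfies the observation with $j=k$. This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3

Suppose that CONSTRAINT SET 1 holds, with $t|\mathfrak a|\le N$ on $X$. Choose an adapted frame, in which $P$ is for now just an entire function. The proof has three parts. The second and third adapt arguments from [T1, Section 4].

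*Part 1*: This part shows that $P$ has finitely many zeros. Fix $z_0$ with $P(z_0)\ne0$, and let $t\ge1$. By (2.5) and (2.6), $\Delta_zv\ge-C/t^2$. Jensen's formula for $\log c=v+\log|P|$ on $\{t\}\times\mathbb D(z_0,t)$ therefore gives

$$\sum_{|z_j-z_0|<t}\log\frac t{|z_j-z_0|}\le C+\sup_z\log c(t,z)-\log c(t,z_0)\le C+2N\log t.$$

The sum is over the zeros of $P$, and the last step uses (2.8). Letting $t\to\infty$ shows that there are at most $2N$ zeros.

*Part 2*: The condition $\operatorname{tr}(\mathfrak a_3\varphi)=0$ says that $\partial_tQ=0$. The equation $\omega_2=0$ then says that $\bar Pe^{2v}DQ$ is antiholomorphic on each slice. By (2.5) and (2.6) it is bounded on each slice, so it is a function of $t$ alone.

Suppose that this function is not identically zero. Then $P$ and $DQ$ have no zeros. Choose the frame so that $P=1$. It follows that $v=v_1(t)+v_2(z)$, and

$$v_1''+\Delta_zv_2=e^{2v}(1+|DQ|^2).$$

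As $t\to\infty$, the right side and $v_1'$ both tend to zero. Hence $\Delta_zv_2=0$. Since $c$ is bounded on each slice, $v_2$ is bounded above, and so it is constant. Then $DQ$ is a constant $\mu$.

Integrating the equation for $v_1$ as in Section 6b gives $y=(1+|\mu|^2)^{1/2}(t+\tau)$. The lower bound on $t|\mathfrak a_3|$ forces $\tau=0$. This solution obeys CONSTRAINT SET 0, and its triple is $(1,0,\mu)$.

*Part 3*: In the remaining case $DQ=0$. Choose the frame so that $Q=0$ and $P$ is a monic polynomial. Then $\Delta v=c^2$. It suffices to verify the second bullet of CONSTRAINT SET 0, with $S$ the zero set of $P$, since the triple is then $(P,0,0)$.

If that bullet fails, there are points $(t_n,z_n)$ with

$$t_n\to0,\qquad\operatorname{dist}(z_n,S)/t_n\to\infty,\qquad t_nc(t_n,z_n)\to0.$$

Translate and rescale so that these points become $(1,0)$. The zero lines of $\varphi$ then leave every compact set. By Lemma 2.2, the functions $u=-\log(tc)$ are non-negative, and away from the zero lines they obey $0\le\Delta u=t^{-2}-c^2\le t^{-2}$. Since $u(1,0)\to\infty$, Harnack's inequality shows that $c\to0$ locally uniformly.

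The functions $\partial_tv$ obey $\Delta(\partial_tv)=2c^2\partial_tv$. By (2.5) and CONSTRAINT SET 1, they also obey $\varepsilon'/t\le|\partial_tv|\le2N/t$ on each compact set for large $n$, with $\varepsilon'>0$ fixed. A subsequence therefore converges to a harmonic function on $X$ that has constant sign and has modulus at least $\varepsilon'/t$. This contradicts Fatou's theorem, by which a positive harmonic function on a half space has a finite vertical limit at almost every boundary point. ∎
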